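# Classification of twisted modules of lattice vertex algebras for arbitrary isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi$ be any isometry of a nondegenerate integral lattice $Q$. Bakalov and Sullivan reduced the $\varphi$-twisted modules of the lattice vertex algebra $V_Q$ to modules over a group, and left their classification open. We show that formal locality cannot hold when $\varphi$ has infinite order, and we replace it by locality after analytic continuation. We then determine the resulting category of highest-weight twisted modules for every $Q$ and $\varphi$. It is semisimple exactly when $\varphi$ has no nontrivial Jordan block with eigenvalue $1$, and it then has $|(Q^*/Q)^\varphi|$ irreducible objects up to parity. For arbitrary $\varphi$, semisimplicity and the same count hold once the zero modes are polarized.

## 1. Introduction

Let $Q$ be an integral lattice with a nondegenerate form $(\cdot|\cdot)$ of any signature, and let $Q^*$ be its dual. Let $\varphi$ be an isometry of $Q$, lifted to the lattice vertex superalgebra $V_Q$.

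### Previous results

For $\varphi$ of finite order, twisted modules were constructed in [KP, L, FLM]. Bakalov and Kac [BK] proved that they are completely reducible and that the irreducible ones are counted by $(Q^*/Q)^\varphi$. Partial results are due to Dong [D] and Roitman [R].

Huang [H] and Bakalov [B] defined twisted modules for automorphisms of infinite order. For isometries of infinite order, the best result I know is the main theorem of Bakalov and Sullivan [BS, Theorem 5.6]. It identifies twisted $V_Q$-modules with restricted modules over the twisted Heisenberg algebra that carry a compatible action of a group $G_\varphi$. They construct two examples and defer the classification.

This reduction does not decide whether nonzero modules always exist, how many irreducible ones there are, or whether modules are completely reducible. The general theory in [HY, I] assumes that the automorphism is locally finite on the vertex algebra, which fails here.

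### New results

The definition needs a repair first. Proposition 2.1 shows that an isometry of infinite order has no nonzero twisted module in the formal sense of [B], and that the enlarged space of fields in [BS] is zero. The locality proof in [BS] actually shows that the two orderings of a product are analytic continuations of each other. We take this as the axiom. Below, "twisted module" refers to Definition 2.2.

Put $\mathfrak h=\mathbb C\otimes Q$ and $\mathfrak t=\ker(1-\varphi)\subset\mathfrak h$. Let $\mathfrak h_0$ be the generalized $1$-eigenspace of $\varphi$. Set
$$2n=\dim\mathfrak h_0-\dim\mathfrak t,\qquad D=(Q^*/Q)^\varphi,\qquad \Phi=\frac{Q\cap(1-\varphi)\mathfrak h}{Q\cap(1-\varphi)Q^*}.$$
Let $F$ be the twisted Fock space and $\Pi$ the parity shift. Let $\operatorname{Rep}H_n$ be the category of holomorphic representations of the complex Heisenberg group of dimension $2n+1$ with the standard central character (§4). In particular, $\operatorname{Rep}H_0$ is the category of vector spaces.

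**Theorem A.** *For every $Q$, $\varphi$ and lift, there are $|D|$ superspaces $T_\chi$, constructed in §6, with the following properties. Let $\mathcal T$ consist of all $T_\chi$ and $\Pi T_\chi$ if $|\Phi|$ is a square, and of the $T_\chi$ alone otherwise. Then*
$$(W_T)_{T\in\mathcal T}\longmapsto\bigoplus_{T\in\mathcal T}F\otimes T\otimes W_T$$
*is an equivalence from $(\operatorname{Rep}H_n)^{\mathcal T}$ to the category of $\varphi$-twisted $V_Q$-modules.*

*The $\mathfrak t$-weights of $T_\chi$ form a coset of the image of $Q$ in $\mathfrak t^*$. They all have multiplicity $d$, where $d^2=|\Phi|$ or $d^2=2|\Phi|$. If $Q$ is even, then $d^2=|\Phi|$.*

The zero modes of the twisted currents are indexed by $\mathfrak h_0$. Their commutator is an alternating form with radical $\mathfrak t$. A *polarization* is a maximal isotropic subspace $\mathfrak l\subset\mathfrak h_0$ for this form. A module is *$\mathfrak l$-finite* if the zero modes from $\mathfrak l$ act locally finitely.

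**Theorem B.**

1. *For every $\varphi$ and every polarization $\mathfrak l$, the $\mathfrak l$-finite twisted modules are completely reducible. Up to isomorphism and parity shift, exactly $|D|$ of them are irreducible. In particular, nonzero twisted modules always exist.*
2. *If $n=0$, then (1) holds for all twisted modules, and their fields are polynomial in $\log z$. This covers every semisimple $\varphi$ and every $\varphi$ without nonzero fixed vectors.*
3. *If $n>0$, the category is not semisimple and has uncountably many irreducible objects. No nonzero module has fields polynomial in $\log z$.*

Along the way we prove a corrected form of [BS, Theorem 5.6], namely Theorem 5.1.

The results have two limits. Our modules are of highest-weight type over the Heisenberg algebra; Remark 2.3 explains this condition. For $n>0$ we do not list all irreducible objects of $\operatorname{Rep}H_n$, a category that depends only on $n$.

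The generating vertex operators and the group $\hat G$ are those of [BS]. Two-point functions of this kind were also studied by Milanov [M]. Passing to operators on the vacuum space is the method of Lepowsky and Wilson, and the count in §6 extends the method of [BK].

## 2. Twisted modules

### 2.1. Notation

We have $V_Q=\operatorname{Sym}(t^{-1}\mathfrak h[t^{-1}])\otimes\mathbb C_\varepsilon[Q]$, where $e^\lambda$ has parity $|\lambda|^2=(\lambda|\lambda)$ and $e^\lambda e^\mu=\varepsilon(\lambda,\mu)e^{\lambda+\mu}$. The sign $\varepsilon$ is bimultiplicative, and
$$\varepsilon(\lambda,\mu)\varepsilon(\mu,\lambda)=(-1)^{(\lambda|\mu)+|\lambda|^2|\mu|^2}.$$
A lift of $\varphi$ is given by $\varphi(e^\lambda)=\eta(\lambda)^{-1}e^{\varphi\lambda}$, where $\eta:Q\to\mathbb C^\times$ is any function with
$$\eta(\lambda)\eta(\mu)\varepsilon(\lambda,\mu)=\eta(\lambda+\mu)\varepsilon(\varphi\lambda,\varphi\mu).\tag{2.1}$$

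On $\mathfrak h$ write $\varphi=\sigma e^{-2\pi iN}$, with $\sigma$ semisimple, $N$ nilpotent, and $\sigma N=N\sigma$. For $m\in\mathbb C$, let $\pi_m$ be the spectral projection onto $\ker(\sigma-e^{-2\pi im})$. Denoting adjoints by $\dagger$, we have $N^\dagger=-N$ and $\pi_m^\dagger=\pi_{-m}$.

The twisted Heisenberg algebra $\hat{\mathfrak h}_\varphi$ has modes $a(m)=(\pi_ma)(m)$, linear in $a\in\mathfrak h$. At level one,
$$[a(m),b(m')]=\delta_{m,-m'}\,((m+N)\pi_ma|b).\tag{2.2}$$
In particular $[h(0),k(0)]=(Nh|k)$ for $h,k\in\mathfrak h_0$.

### 2.2. Formal locality forces finite order

In [B], a field is a formal series in powers $z^c$ whose coefficients, on each vector, are polynomials in $\zeta=\log z$. The map $Y$ preserves the vacuum and all products $a_{(j)}b$, and it turns $\varphi$ into monodromy. Locality means $(z_1-z_2)^\ell[Y(a,z_1),Y(b,z_2)]=0$ for some $\ell$, and then $Y(a_{(j)}b,z)=0$ for $j\ge\ell$.

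In [BS, §2.3], the coefficients may be formal power series in $\zeta$, and the space of fields is divided by all multiples of $z^c-e^{c\zeta}$.

**Proposition 2.1.** *(a) If $V_Q$ has a nonzero $\varphi$-twisted module in the sense of [B], then $\varphi$ has finite order on $Q$. (b) The quotient space of fields in [BS] is zero.*

*Proof.* (a) Choose $\ell$ for the pair $e^\lambda,e^\mu$. Apply the monodromy in $z_1$ alone to the locality identity. It fixes $(z_1-z_2)^\ell$, so the same $\ell$ works for $e^{\varphi^k\lambda},e^\mu$ for every $k$.

For $j=-1-(\varphi^k\lambda|\mu)$, the $j$-th product of these vectors is $\pm e^\nu$ with $\nu=\varphi^k\lambda+\mu$. Its field is nonzero, because $\pm\mathbf 1$ is a product of $e^{-\nu}$ and $e^\nu$. Hence $(\varphi^k\lambda|\mu)\ge-\ell$ for all $k$. Replacing $\mu$ by $-\mu$ gives an upper bound. So the integer matrices $\varphi^k$ are bounded, and there are finitely many of them.

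(b) The fields of [BS] form a module over $\mathbb C[[\zeta]][[z]]$. In this ring $e^\zeta-z$ is a unit, with inverse $\sum_{k\ge0}z^ke^{-(k+1)\zeta}$. ∎

### 2.3. The analytic definition

From now on $\zeta$ is a complex variable, $z^c=e^{c\zeta}$, and $\zeta[t]=\zeta+\log(1+t/z)$ for small $t$.

As in [BS], order $\mathbb C$ lexicographically by real and then imaginary part, and denote this order by $\prec$. Let $F$ be the polynomial algebra on the modes $a(m)$ with $m\prec0$, graded by $\deg a(m)=-m$. The modes with $m\succ0$ act on $F$ by (2.2) and span the partial derivatives. The $m\succ0$ with $\pi_m\ne0$ form finitely many progressions $s+\mathbb Z_{\ge0}$ with $0\prec s\preceq1$. Hence each $F_r$ is finite-dimensional, and $F_0=\mathbb C$.

An $\hat{\mathfrak h}_\varphi$-module is *admissible* if it is $M=F\otimes\Omega$, where the zero modes act by even operators on the superspace $\Omega$ and those from $\mathfrak t$ act locally finitely. Let $\operatorname{pr}_r$ be the projection onto $M_r=F_r\otimes\Omega$. The *blocks* of a map $A:M\to\prod_rM_r$ are the maps $\operatorname{pr}_rA\operatorname{pr}_s$.

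Let $\Omega'$ be a space of linear functionals separating the points of $\Omega$. An operator is *continuous* if its transpose preserves $\Omega'$. A family of continuous operators is *holomorphic* if all its matrix coefficients are. Derivatives are taken on matrix coefficients. By Hartogs' theorem on separate holomorphy, products of holomorphic families are holomorphic and obey the Leibniz rule. We use the same terms for blocks, with $M'=\bigoplus_rF_r^*\otimes\Omega'$.

**Definition 2.2.** A *$\varphi$-twisted $V_Q$-module* is an admissible $M$ with parity-preserving linear maps $Y(\cdot,\zeta):V_Q\to\operatorname{Hom}(M,\prod_rM_r)$, for $\zeta\in\mathbb C$, such that the following hold for some $\Omega'$.

**(T1)** The blocks of $Y(a,\zeta)$ are holomorphic families, and $Y(\mathbf 1,\zeta)=1$. For $a\in\mathfrak h$,
$$Y(a,\zeta)=z^{-1}J_a(\zeta),\qquad J_a(\zeta)=\sum_m(e^{-\zeta(m+N)}a)(m).$$

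**(T2)** $Y(\varphi a,\zeta)=Y(a,\zeta+2\pi i)$.

**(T3)** For $v\in M$ and $v'\in M'$, the series
$$\sum_r\langle v',Y(a,\zeta_1)\operatorname{pr}_rY(b,\zeta_2)v\rangle$$
converges absolutely and locally uniformly for $|z_1|>|z_2|$. It extends to a meromorphic function $f_{a,b}(\zeta_1,\zeta_2)$ on $\mathbb C^2$ with poles only where $z_1=z_2$. For $a,b$ of parities $\bar a,\bar b$,
$$f_{a,b}(\zeta_1,\zeta_2)=(-1)^{\bar a\bar b}f_{b,a}(\zeta_2,\zeta_1).$$
For small $t\ne0$,
$$f_{a,b}(\zeta[t],\zeta)=\sum_jt^{-j-1}\langle v',Y(a_{(j)}b,\zeta)v\rangle.$$

Morphisms are even $\hat{\mathfrak h}_\varphi$-linear maps commuting with all blocks. They have the form $1\otimes f$. Submodules are the sub-superspaces $F\otimes\Omega_1$ stable under all blocks. We say the fields are *polynomial in $\log z$* if every $\operatorname{pr}_rY(a,\zeta)v$ is a finite sum of terms $z^c\zeta^kv_{c,k}$.

Axiom (T3) is the usual duality axiom, as in [H], without a prescribed form for $f_{a,b}$. In particular, the pole orders on the lines $\zeta_1-\zeta_2=2\pi ik$ need not be bounded in $k$.

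We will use the exponentials
$$E^+_\lambda(\zeta)=\exp\Big(-\sum_{m\prec0}\Big(\frac{e^{-\zeta(m+N)}}{m+N}\lambda\Big)(m)\Big),\qquad
E^-_\lambda(\zeta)=\exp\Big(-\sum_{m\succ0}\Big(\frac{e^{-\zeta(m+N)}}{m+N}\lambda\Big)(m)\Big).$$
We also use the algebraic Stone–von Neumann lemma [K, Lemma 9.13]. It says that a module over the Weyl algebra on $x_i,\partial_i$, in which each vector is killed by all but finitely many monomials in the $\partial_i$, equals $\mathbb C[x]\otimes\bigcap_i\ker\partial_i$.

**Remark 2.3.** A restricted module has the form $F\otimes\Omega$ exactly when each $E^-_\lambda(\zeta)v$, for $\lambda\in Q$, involves finitely many powers of $z$.

One direction is clear. For the other, let $A$ be the commutative algebra generated by the positive modes, modulo the annihilator of $v$. The series $E^-_{\pm\lambda}$ are mutually inverse finite sums over $A[\zeta]$. Comparing extreme exponents shows that they equal $1$ modulo every prime of $A$. So the finitely many nonzero generators of $A$ are nilpotent, and the lemma applies.

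The condition on $\mathfrak t$ excludes completions of weight modules.

## 3. The two-point function

For $\operatorname{Re}u>0$ and $\lambda,\mu\in Q$, put
$$\mathcal L(u)=-\sum_{m\succ0}\frac{e^{-u(m+N)}}{m+N}\pi_m,\qquad R_{\lambda\mu}(u)=\exp\,(\mathcal L(u)\lambda|\mu).$$
Also put
$$S=N+\sum_{0\prec s\preceq1}s\pi_s,\qquad p(u)=\int_0^ue^{-sN}\pi_0\,ds,\qquad P=p(2\pi i).$$
Then $e^{-2\pi iS}=\varphi$ and $S+S^\dagger=1+\pi_0$. Moreover,
$$Np(u)=(1-e^{-uN})\pi_0,\quad p(u)^\dagger=-p(-u),\quad p(u+u')=p(u)+p(u')e^{-uN}.\tag{3.1}$$

**Lemma 3.1.** *The function $R_{\lambda\mu}$ extends meromorphically to $\mathbb C$. It has order $(\varphi^k\lambda|\mu)$ at $2\pi ik$ and no other zeros or poles. There is $\kappa\in\operatorname{End}\mathfrak h$ such that*
$$R_{\mu\lambda}(-u)=e^{((\kappa+p(u))\lambda|\mu)}R_{\lambda\mu}(u),\tag{3.2}$$
$$\kappa(1-\varphi)+P=2\pi i.\tag{3.3}$$

*Proof.* Summing geometric series gives
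$$\mathcal L'(u)=\frac{e^{-uS}}{1-e^{-u}}.\tag{3.4}$$
This has simple poles at the points $2\pi ik$, with residue $\varphi^k$. Since $(\varphi^k\lambda|\mu)\in\mathbb Z$, the first two assertions follow.

For $\operatorname{Re}u<0$ let $\mathcal M(u)=\mathcal L(-u)^\dagger$. Then
$$\mathcal M'(u)=\frac{e^{-uS}e^{u\pi_0}}{1-e^{-u}}=\mathcal L'(u)+e^{-uN}\pi_0.$$
Continue $\mathcal L$ and $\mathcal M$ along the strip $-2\pi<\operatorname{Im}u<0$. There $\mathcal M-\mathcal L=\kappa+p(u)$ for a constant $\kappa$, which gives (3.2).

Since $\mathcal L'$ has residue $1$ at $0$, continuation along $0<\operatorname{Im}u<2\pi$ gives $\mathcal M-\mathcal L=\kappa-2\pi i+p(u)$ instead. The shift $u\mapsto u+2\pi i$ multiplies both $\mathcal L$ and $\mathcal M$ by $\varphi$. Hence
$$\kappa-2\pi i+p(u+2\pi i)=(\kappa+p(u))\varphi.$$
This is an identity of polynomials in $u$. Setting $u=0$ gives (3.3). ∎

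Define $B_{\lambda\mu}=\lim_{u\to0}u^{-(\lambda|\mu)}R_{\lambda\mu}(u)\in\mathbb C^\times$. Both $R$ and $B$ are bimultiplicative and $\varphi$-invariant. By (3.2),
$$(-1)^{(\lambda|\mu)}B_{\mu\lambda}/B_{\lambda\mu}=e^{(\kappa\lambda|\mu)}.\tag{3.5}$$

## 4. The group

On $Q\times\mathfrak h_0$ define the alternating form
$$\omega\big((\lambda,h),(\mu,k)\big)=(h|\mu)-(k|\lambda)+(Nh|k).$$
Let $\hat G$ be the central extension of $Q\times\mathfrak h_0$ by $\mathbb C^\times$ with multiplication
$$U(\lambda,h)U(\mu,k)=\varepsilon(\lambda,\mu)B_{\lambda\mu}^{-1}e^{\omega/2}\,U(\lambda+\mu,h+k).\tag{4.1}$$
The cocycle is bimultiplicative, so this is a group. Give $U(\lambda,h)$ parity $|\lambda|^2$, and write $U_\lambda=U(\lambda,0)$ and $\mathsf e(h)=U(0,h)$.

By (3.5), elements $x,y$ lying over $(\lambda,h),(\mu,k)$ satisfy
$$xy=(-1)^{|\lambda|^2|\mu|^2}c(x,y)\,yx,\qquad c(x,y)=e^{(\kappa\lambda|\mu)+\omega}.\tag{4.2}$$

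Set
$$\Lambda=\{\gamma\in\mathfrak h:(1-\varphi)\gamma\in Q\},\qquad\Lambda_*=\Lambda\cap Q^*,\qquad j(\gamma)=((1-\varphi)\gamma,P\gamma).$$
Thus $\Lambda_*/Q=D$. Let $K\supset C$ be the preimages of $j(\Lambda)\supset j(\Lambda_*)$ in $\hat G$.

**Lemma 4.1.** *The map $j$ is injective, $j(\Lambda)=\{(\lambda,h):Nh=\pi_0\lambda\}$, and*
$$c\big(j(\gamma),(\mu,k)\big)=e^{2\pi i(\gamma|\mu)}\qquad(\gamma\in\Lambda).\tag{4.3}$$
*The subgroup $C$ is even and central.*

*Proof.* The operator $P$ is invertible on $\mathfrak h_0$, and $1-\varphi$ is invertible on $\ker\pi_0$. Also $NP=(1-\varphi)\pi_0$. These facts give the first two assertions.

The exponent in (4.2) is then $(\kappa(1-\varphi)\gamma+P\gamma|\mu)$, so (4.3) follows from (3.3). Finally, $|(1-\varphi)\gamma|^2=2(\gamma|(1-\varphi)\gamma)$ is even for $\gamma\in\Lambda_*$. ∎

Put
$$\mathsf Z_\lambda(\zeta)=U(\lambda,p(\zeta)\lambda).$$
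By (3.1),
$$\omega\big((\lambda,p(\zeta_1)\lambda),(\mu,p(\zeta_2)\mu)\big)=(p(\zeta_1-\zeta_2)\lambda|\mu).\tag{4.4}$$
Define $g_\lambda\in\hat G$ by
$$\mathsf Z_\lambda(2\pi i)=(-1)^{|\lambda|^2}\eta(\lambda)^{-1}U_{\varphi\lambda}\,g_\lambda.$$
It lies over $j(\lambda)$, so it is central. By (4.4) and (2.1), both $\mathsf Z_\lambda(2\pi i)$ and $(-1)^{|\lambda|^2}\eta(\lambda)^{-1}U_{\varphi\lambda}$ multiply with the cocycle $\varepsilon B^{-1}$. Hence $g:Q\to C$ is a homomorphism. Put $\mathcal G=\hat G/g(Q)$.

An object of $\operatorname{Rep}\mathcal G$ is a superspace $\Omega$ with even operators $h(0)$, for $h\in\mathfrak h_0$, and an action of $\mathcal G$, subject to three conditions:

- The action respects parity, and $\mathbb C^\times$ acts by scalar multiplication.
- For some $\Omega'$, all these operators are continuous, $\mathsf e(h)$ is holomorphic in $h$, and $\frac d{ds}\mathsf e(sh)|_{s=0}=h(0)$.
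- The zero modes from $\mathfrak t$ act locally finitely.

Morphisms are even linear maps commuting with $\mathcal G$ and the $h(0)$. Differentiating (4.1) gives $[h(0),k(0)]=(Nh|k)$.

Fix a complement $\mathfrak s$ to $\mathfrak t$ in $\mathfrak h_0$. The form $(Nh|k)$ is symplectic on $\mathfrak s$, so $H_n=\mathbb C^\times\mathsf e(\mathfrak s)$ is the Heisenberg group of dimension $2n+1$. Define $\operatorname{Rep}H_n$ by the first two conditions, using purely even spaces and $h\in\mathfrak s$.

**Proposition 4.2.** *On an object of $\operatorname{Rep}\mathcal G$, the operators $Z_\lambda(\zeta)$ representing $\mathsf Z_\lambda(\zeta)$ satisfy*
$$[h(0),Z_\lambda(\zeta)]=(e^{\zeta N}h|\lambda)Z_\lambda(\zeta)\qquad(h\in\mathfrak h_0),\tag{Z1}$$
$$Z_0=1,\qquad Z_\lambda(\zeta)Z_\mu(\zeta)=\varepsilon(\lambda,\mu)B_{\lambda\mu}^{-1}Z_{\lambda+\mu}(\zeta),\tag{Z2}$$
$$\partial_\zeta Z_\lambda(\zeta)=Z_\lambda(\zeta)\big((e^{-\zeta N}\lambda)(0)+\tfrac12|\pi_0\lambda|^2\big),\tag{Z3}$$
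$$Z_\lambda(\zeta+2\pi i)=(-1)^{|\lambda|^2}\eta(\lambda)^{-1}Z_{\varphi\lambda}(\zeta),\tag{Z4}$$
$$R_{\lambda\mu}(\zeta_1-\zeta_2)Z_\lambda(\zeta_1)Z_\mu(\zeta_2)=(-1)^{|\lambda|^2|\mu|^2}R_{\mu\lambda}(\zeta_2-\zeta_1)Z_\mu(\zeta_2)Z_\lambda(\zeta_1).\tag{Z5}$$
*Conversely, let $F\otimes\Omega$ be admissible, with continuous zero modes. Holomorphic families $Z_\lambda(\zeta)$ on $\Omega$, of parity $|\lambda|^2$, that satisfy (Z1)–(Z4) come from a unique such action of $\mathcal G$.*

*Proof.* For $k=p(\zeta)\lambda$ we have $\pi_0\lambda-Nk=e^{-\zeta N}\pi_0\lambda$. By (4.1),
$$\mathsf e(h)U(\lambda,k)=e^{(h|\lambda-Nk)}U(\lambda,k)\mathsf e(h),\qquad U(\lambda,k+h)=e^{(h|\lambda-Nk)/2}U(\lambda,k)\mathsf e(h).$$
Differentiating gives (Z1) and (Z3). Relations (Z2) and (Z5) follow from (4.1), (4.2), (4.4) and (3.2). The two sides of (Z4), viewed as curves in the Lie group $\mathcal G$, agree at $\zeta=0$ and have the same logarithmic derivative.

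For the converse, let $G^0=\mathbb C^\times\mathsf e(\mathfrak h_0)\subset\hat G$. Its Lie algebra acts on $\Omega$ by scalars and zero modes. Consider a holomorphic map $y$ into $G^0$ and a holomorphic family $A$ with holomorphic inverse, on the same parameter space. Call $(y,A)$ *matched* if
$$dA=A\cdot(y^{-1}dy),\qquad A\xi A^{-1}=\operatorname{Ad}_y\xi\quad(\xi\in\operatorname{Lie}G^0).$$
By the Leibniz rule, products and inverses of matched pairs are matched. If $y$ is constant, then $A$ is locally constant. By (Z1)–(Z3), the pairs
$$y_\lambda(\zeta)=U_\lambda^{-1}\mathsf Z_\lambda(\zeta),\qquad A_\lambda(\zeta)=Z_\lambda(0)^{-1}Z_\lambda(\zeta)$$
are matched.

Choose $\lambda_1,\dots,\lambda_k\in Q$ whose projections form a basis of $\mathfrak h_0$. By the inverse function theorem, the products $e^sy_{\lambda_1}(\zeta_1)\cdots y_{\lambda_k}(\zeta_k)$ give a chart of $G^0$ at $1$. On this chart define
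$$\rho\big(e^sy_{\lambda_1}(\zeta_1)\cdots y_{\lambda_k}(\zeta_k)\big)=e^sA_{\lambda_1}(\zeta_1)\cdots A_{\lambda_k}(\zeta_k).\tag{4.5}$$
Then $(y,\rho(y))$ is matched. So $\rho(y)\rho(y')\rho(yy')^{-1}$ is matched with a constant, and it equals $1$ for $y,y'$ near $1$.

A local homomorphism from a simply connected Lie group to any group extends uniquely to a homomorphism [C, Chapter II]. Thus $\rho$ extends to the universal cover of $G^0$. It descends to $G^0$, since the central one-parameter subgroup acts by $e^s$. It is holomorphic by translation. The same matching argument gives $\rho(y_\lambda(\zeta))=A_\lambda(\zeta)$ for every $\lambda$ and small $\zeta$, hence for all $\zeta$.

Let $U_\lambda$ act as $Z_\lambda(0)$. By (Z1), the family $e^{-s(h|\lambda)}\mathsf e(sh)U_\lambda\mathsf e(-sh)$ has derivative zero. Hence $\mathsf e(h)U_\lambda=e^{(h|\lambda)}U_\lambda\mathsf e(h)$. Together with (Z2), this gives an action of $\hat G$, and (Z4) says that $g_\lambda=1$. The action is unique because the scalars and the $\mathsf Z_\lambda(\zeta)$ generate $\hat G$. ∎

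## 5. Twisted modules are representations of $\mathcal G$

**Theorem 5.1.** *The functor $\Omega\mapsto F\otimes\Omega$, with*
$$Y(e^\lambda,\zeta)=z^{-|\lambda|^2/2}E^+_\lambda(\zeta)E^-_\lambda(\zeta)\otimes Z_\lambda(\zeta),\tag{5.1}$$
*is an equivalence from $\operatorname{Rep}\mathcal G$ to the category of $\varphi$-twisted $V_Q$-modules.*

### 5.1. Products

For the moment let $Z_\lambda(\zeta)$ be arbitrary holomorphic families on $\Omega$. For a list $\boldsymbol\lambda=(\lambda_1,\dots,\lambda_k)$ in $Q$, put $E_{\boldsymbol\lambda}=\prod_iE^+_{\lambda_i}(\zeta_i)\prod_iE^-_{\lambda_i}(\zeta_i)$ and
$$X_{\boldsymbol\lambda}(\boldsymbol\zeta)=\prod_iz_i^{-|\lambda_i|^2/2}\prod_{i<l}\frac{R_{\lambda_i\lambda_l}(\zeta_i-\zeta_l)}{(z_i-z_l)^{(\lambda_i|\lambda_l)}}\;E_{\boldsymbol\lambda}\otimes Z_{\lambda_1}(\zeta_1)\cdots Z_{\lambda_k}(\zeta_k).$$
By Lemma 3.1, its matrix coefficients are meromorphic, with poles only where $\zeta_i-\zeta_l\in2\pi i(\mathbb Z\setminus\{0\})$. In particular they are holomorphic near the diagonal.

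If $|z_i|>|z'_l|$ for all $i,l$, then away from these poles
$$\sum_rX_{\boldsymbol\lambda}(\boldsymbol\zeta)\operatorname{pr}_rX_{\boldsymbol\mu}(\boldsymbol\zeta')=\prod_{i,l}(z_i-z_l')^{(\lambda_i|\mu_l)}\,X_{\boldsymbol\lambda\boldsymbol\mu}(\boldsymbol\zeta,\boldsymbol\zeta'),\tag{5.2}$$
where $\boldsymbol\lambda\boldsymbol\mu$ is the concatenated list. The convergence on matrix coefficients is absolute and locally uniform.

To prove this, replace $\operatorname{pr}_r$ by $q^r\operatorname{pr}_r$ with $q$ formal, and commute the annihilation factors past the creation factors. A matrix coefficient becomes a finite sum of powers of $q$, with holomorphic coefficients, times $\exp\sum_{m\succ0}c_mq^m$. By (2.2),
$$c_m=-\sum_{i,l}\Big(\frac{e^{-(\zeta_i-\zeta_l')(m+N)}}{m+N}\pi_m\lambda_i\,\Big|\,\mu_l\Big).$$
The sum $\sum|c_m|$ converges locally uniformly. So we may set $q=1$, and the exponential becomes $\prod_{i,l}R_{\lambda_i\mu_l}(\zeta_i-\zeta'_l)$. This gives (5.2).

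By the definition of $B$, the product relation in (Z2) is equivalent to
$$X_{(\lambda,\mu)}(\zeta,\zeta)=\varepsilon(\lambda,\mu)X_{(\lambda+\mu)}(\zeta).\tag{5.3}$$

Given (Z1) and (Z2), relation (Z3) is equivalent to
$$\partial_{\zeta_1}X_{(\lambda,-\lambda)}(\zeta_1,\zeta)\big|_{\zeta_1=\zeta}=\varepsilon(\lambda,-\lambda)J_\lambda(\zeta).\tag{5.4}$$
Indeed, the scalar factor of $X_{(\lambda,-\lambda)}$ is $(2\sinh\frac u2)^{|\lambda|^2}R_{\lambda,-\lambda}(u)$, with $u=\zeta_1-\zeta$. By (3.4), its logarithmic derivative at $0$ is $((S-\frac12)\lambda|\lambda)=\frac12|\pi_0\lambda|^2$. The derivative of $E_{(\lambda,-\lambda)}$ supplies the nonzero modes of $J_\lambda$. So (5.4) says
$$(\partial_\zeta Z_\lambda)Z_\lambda^{-1}+\tfrac12|\pi_0\lambda|^2=(e^{-\zeta N}\lambda)(0),$$
which is (Z3) by (Z1).

### 5.2. From a representation to a module

Following Borcherds [Bo], regard $V_Q$ as an associative algebra, and put
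$$e_\lambda(x)=e^\lambda\exp\sum_{k>0}\lambda_{(-k)}\frac{x^k}k,\qquad e_{\boldsymbol\lambda}(\mathbf x)=e_{\lambda_1}(x_1)\cdots e_{\lambda_k}(x_k).$$
This algebra is presented by the coefficients of the $e_\lambda(x)$ with the relations
$$\begin{gathered}e_0(x)=1,\qquad e_\lambda(x)e_\mu(x)=\varepsilon(\lambda,\mu)e_{\lambda+\mu}(x),\\ e_\lambda(x)e_\mu(y)=\varepsilon(\lambda,\mu)\varepsilon(\mu,\lambda)e_\mu(y)e_\lambda(x).\end{gathered}\tag{5.5}$$
To see this, note that in the algebra so presented, $e_\lambda(0)^{-1}e_\lambda(x)$ is central, multiplicative in $\lambda$, and has constant term $1$. The coefficients of its logarithm are therefore central and additive in $\lambda$. They and the $e_\lambda(0)$ define an inverse to the evident map onto $V_Q$.

The standard formula for the fields of $V_Q$ [FLM, Chapter 8] and Taylor's theorem show that the field of $e_{\boldsymbol\lambda}(\mathbf x)$ at $t$ is the normally ordered product of the fields of the $e^{\lambda_i}$ at $t+x_i$. Hence
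$$Y_{V_Q}(e_{\boldsymbol\lambda}(\mathbf x),t)\,e_{\boldsymbol\mu}(\mathbf y)=\prod_{i,l}(t+x_i-y_l)^{(\lambda_i|\mu_l)}\,e_{\boldsymbol\lambda\boldsymbol\mu}(t+\mathbf x,\mathbf y),\tag{5.6}$$
expanded in nonnegative powers of $\mathbf x$ and $\mathbf y$.

Now let $\Omega\in\operatorname{Rep}\mathcal G$. Define $Y$ by taking Taylor coefficients at $\mathbf x=0$ in
$$Y(e_{\boldsymbol\lambda}(\mathbf x),\zeta)=X_{\boldsymbol\lambda}(\zeta[x_1],\dots,\zeta[x_k]).\tag{5.7}$$
By (Z3), all derivatives of $Z_\lambda$ are $Z_\lambda$ times polynomials in $\zeta$ and the zero modes. So the blocks of these coefficients are holomorphic families, given by finite expressions in the $Z_\lambda(\zeta)$ and the zero modes.

*The map $Y$ is well defined.* Formula (5.7) defines a linear map on the free algebra on the generators. In any position of any list, an entry $0$ may be deleted. Adjacent entries at equal points merge as in (5.3), by bimultiplicativity. By (Z5), interchanging adjacent entries together with their points gives the sign in (5.5). So the map kills the two-sided ideal of relations.

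*Axioms (T1) and (T2).* The empty list gives $Y(\mathbf 1,\zeta)=1$. The coefficient of $x$ in $e_\lambda(x)e_{-\lambda}(0)$ is $\varepsilon(\lambda,-\lambda)\lambda$, so (5.4) gives the currents. Axiom (T2) follows from (Z4), the $\varphi$-invariance of $R$, and $E^\pm_\lambda(\zeta+2\pi i)=E^\pm_{\varphi\lambda}(\zeta)$.

*Axiom (T3).* Let $a$ and $b$ be coefficients of $e_{\boldsymbol\lambda}(\mathbf x)$ and $e_{\boldsymbol\mu}(\mathbf y)$. By Cauchy's estimates we may take Taylor coefficients termwise in (5.2). Thus the series in (T3) converges as required, and $f_{a,b}$ is the corresponding coefficient of
$$\prod_{i,l}(z_1-z_2+x_i-y_l)^{(\lambda_i|\mu_l)}\,\big\langle v',X_{\boldsymbol\lambda\boldsymbol\mu}(\zeta_1[\mathbf x],\zeta_2[\mathbf y])v\big\rangle.\tag{5.8}$$
That coefficient is meromorphic on $\mathbb C^2$, with poles only where $z_1=z_2$.

Put $\lambda=\sum\lambda_i$ and $\mu=\sum\mu_l$. Interchanging the two lists multiplies $X$ by $(-1)^{(\lambda|\mu)+|\lambda|^2|\mu|^2}$ and the prefactor by $(-1)^{(\lambda|\mu)}$. This gives the symmetry of $f_{a,b}$.

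Finally put $\zeta_1=\zeta_2[t]$, so that $\zeta_1[x_i]=\zeta_2[t+x_i]$. By (5.7), expression (5.8) becomes the matrix coefficient of $Y(\cdot,\zeta_2)$ applied to the right side of (5.6). This is the required Laurent expansion.

### 5.3. From a module to a representation

Let $M=F\otimes\Omega$ be a twisted module. Fix $a\in\pi_m\mathfrak h$, $\lambda\in Q$ and $\zeta$, and put $a_1=e^{\zeta_1(m+N)}a$. By (T1),
$$Y(a_1,\zeta_1)=\sum_{k\in\mathbb Z}a(m+k)z_1^{-k-1}.$$
So $f_{a_1,e^\lambda}(\zeta_1,\zeta)$ is a single-valued meromorphic function of $z_1\in\mathbb C^\times$. By (T3), its only possible pole is a simple one at $z$, with residue $(e^{\zeta(m+N)}a|\lambda)\langle v',Y(e^\lambda,\zeta)v\rangle$. Its Laurent expansions on $|z_1|>|z|$ and $|z_1|<|z|$ are the two orderings of the product. The residue theorem gives
$$[a(m),Y(e^\lambda,\zeta)]=(e^{\zeta(m+N)}a|\lambda)\,Y(e^\lambda,\zeta).\tag{5.9}$$

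Define $Z_\lambda(\zeta)=z^{|\lambda|^2/2}\operatorname{pr}_0Y(e^\lambda,\zeta)|_\Omega$. By (2.2), both sides of (5.1) satisfy (5.9) for $m\ne0$, and they have the same block $\Omega\to\Omega$. These data determine all blocks: move creation modes to the left and annihilation modes to the right. Hence (5.1) holds.

Equation (5.9) with $m=0$ gives (Z1), and (T2) gives (Z4). By (5.2), $f_{e^\lambda,e^\mu}$ is a matrix coefficient of $(z_1-z_2)^{(\lambda|\mu)}X_{(\lambda,\mu)}$. Compare its expansion in (T3) with
$$Y_{V_Q}(e^\lambda,t)e^\mu=\varepsilon(\lambda,\mu)t^{(\lambda|\mu)}\big(e^{\lambda+\mu}+t\lambda_{(-1)}e^{\lambda+\mu}+\cdots\big).$$
The leading term gives (5.3), hence (Z2). The next term, for $\mu=-\lambda$, gives (5.4), hence (Z3). By Proposition 4.2, $\Omega$ is an object of $\operatorname{Rep}\mathcal G$, with the same $\Omega'$.

The module structure built from $\Omega$ in §5.2 agrees with the given one on the $e^\lambda$. By (T3), the subspace of $V_Q$ on which the two agree is closed under all products $a_{(j)}b$. So it is all of $V_Q$.

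Finally, an $\hat{\mathfrak h}_\varphi$-linear map $1\otimes f$ commutes with all fields if and only if $f$ commutes with all $Z_\lambda(\zeta)$, by (5.7). This is equivalent to commuting with $\mathcal G$. Theorem 5.1 follows. ∎

## 6. Proof of Theorem A

Let $G'$ be the centralizer of $H_n$ in $\hat G$. It is the preimage of
$$\{(\lambda,h):(Nh-\lambda|\mathfrak s)=0\},$$
and it contains $K$. Since $\mathfrak s$ is symplectic, every $(\lambda,h)$ can be moved into this set by changing $h$ by a unique element of $\mathfrak s$. Therefore
$$\hat G=G'H_n,\qquad G'\cap H_n=\mathbb C^\times,\tag{6.1}$$
and $G'\to Q$ is onto.

Let $\mathcal X$ be the set of characters of $C$ that are the identity on $\mathbb C^\times$ and trivial on $g(Q)$. The abelian group $C/g(Q)$ is an extension of $D$ by the divisible group $\mathbb C^\times$, so it splits. Hence $|\mathcal X|=|D|$.

A *weight module* is a $G'$-supermodule on which $\mathbb C^\times$ acts by scalar multiplication and $g(Q)$ acts trivially, and which is a direct sum of weight spaces. On the space of weight $\xi\in\mathfrak t^*$, we have $\mathsf e(h)=e^{\xi(h)}$ for $h\in\mathfrak t$.

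**Lemma 6.1.** *Weight modules are completely reducible. For each $\chi\in\mathcal X$ there is, up to isomorphism and parity shift, exactly one irreducible weight module $T_\chi$ on which $C$ acts by $\chi$. Its even endomorphisms are scalars, and its weights and multiplicities are as in Theorem A. Moreover, $T_\chi\cong\Pi T_\chi$ if and only if $|\Phi|$ is not a square.*

*Proof.* Since $D$ is finite, a weight module is the direct sum of its $\chi$-eigenspaces. Fix $\chi$.

*Reduction to one weight.* The group $\Gamma=\mathfrak t\cap Q^*$ is a primitive sublattice of $Q^*$ that spans $\mathfrak t$. For $\gamma\in\mathfrak t$ we have $j(\gamma)=(0,2\pi i\gamma)$, so $C\cap\mathsf e(\mathfrak t)=\mathsf e(2\pi i\Gamma)$. The possible weights are therefore the solutions of
$$e^{2\pi i\xi(\gamma)}=\chi(\mathsf e(2\pi i\gamma))\qquad(\gamma\in\Gamma).$$
They form one coset of $\operatorname{Hom}(\Gamma,\mathbb Z)$. By primitivity, $\operatorname{Hom}(\Gamma,\mathbb Z)$ is the image of $Q$ in $\mathfrak t^*$.

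An element over $(\lambda,h)$ shifts weights by $(\lambda|\cdot)$. So $G'$ permutes the possible weights transitively. The stabilizer is given by $(Nh-\lambda|\mathfrak s)=0$ and $(\lambda|\mathfrak t)=0$. Since $(Nh|\mathfrak t)=0$, these conditions say $Nh=\pi_0\lambda$. By Lemma 4.1, the stabilizer is $K$.

Fix a possible weight $\xi$. Together with $\chi$, it defines a character $\psi$ of the even central subgroup $C\mathsf e(\mathfrak t)$ of $K$. Taking the $\xi$-weight space is an equivalence from weight modules with character $\chi$ to supermodules over
$$\mathcal A=\mathbb C[K]\big/\big(x-\psi(x):x\in C\mathsf e(\mathfrak t)\big).$$
Its inverse is induction from $K$ to $G'$.

*The algebra $\mathcal A$.* It is a twisted group algebra of $\Lambda/(\Lambda_*+\mathfrak t)$, and $1-\varphi$ identifies this group with $\Phi$. The group is finite, because $(1-\varphi)Q$ has finite index in $Q_1=Q\cap(1-\varphi)\mathfrak h$. So $\mathcal A$ is semisimple, of dimension $|\Phi|$.

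The pairing $c$ on this group is nondegenerate. Indeed, suppose $\gamma\in\Lambda$ pairs trivially with $\Lambda$. Then $(\gamma|Q_1)\subset\mathbb Z$ by (4.3). Since $Q_1$ is primitive in $Q$, some $\gamma_*\in Q^*$ has the same restriction to $Q_1$. Then $\gamma-\gamma_*\in Q_1^\perp=\mathfrak t$, so $\gamma\in\Lambda_*+\mathfrak t$.

By (4.2), the even central elements of $\mathcal A$ are therefore scalars. So $\mathcal A$ is a simple superalgebra. By Wall's classification [W], there are two cases.

- $\mathcal A$ is a matrix superalgebra of dimension $d^2$. It has two irreducible supermodules, each of dimension $d$, exchanged by $\Pi$.
- $\mathcal A=\operatorname{Mat}_k\otimes\mathbb C[\theta]/(\theta^2-1)$, with $\theta$ odd. It has dimension $2k^2$ and one irreducible supermodule, of dimension $d=2k$.

In both cases supermodules are completely reducible, and even endomorphisms of irreducible ones are scalars. The cases are distinguished by whether $|\Phi|$ is a square. The second cannot occur for even $Q$. We obtain $T_\chi$ by inducing an irreducible $\mathcal A$-supermodule from $K$ to $G'$. ∎

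We need one more observation. In an object of $\operatorname{Rep}\mathcal G$ or $\operatorname{Rep}H_n$,
$$\text{if }h(0)\text{ is locally finite, then }\mathsf e(h)=\exp h(0).\tag{6.2}$$
This holds because $\mathsf e(-sh)\exp(sh(0))v$ has derivative zero for every $v$.

Now let $\Omega\in\operatorname{Rep}\mathcal G$. On each $\chi$-eigenspace of $C$, the operator $\exp(2\pi i\gamma(0))$ is a scalar for $\gamma\in\Gamma$, by (6.2). Hence $\mathfrak t$ acts semisimply, and $\Omega$ is a weight module. Lemma 6.1 gives a natural decomposition
$$\Omega=\bigoplus_{T\in\mathcal T}T\otimes W_T,\qquad W_T=\operatorname{Hom}^{\mathrm{even}}_{G'}(T,\Omega).$$
The group $H_n$ commutes with $G'$, and by differentiation so do its zero modes. Thus they act on $W_T$. Evaluation at a nonzero vector of $T$ embeds $W_T$ equivariantly in $\Omega$. Restricting $\Omega'$ shows that $W_T\in\operatorname{Rep}H_n$.

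Conversely, given objects $W_T$, equation (6.1) makes $\bigoplus T\otimes W_T$ an object of $\operatorname{Rep}\mathcal G$, with $\Omega'=\bigoplus T^*\otimes W'_T$. The two constructions are mutually inverse on objects and morphisms. Theorem A now follows from Theorem 5.1. ∎

## 7. Proof of Theorem B

**(1)** A polarization has the form $\mathfrak l=\mathfrak t\oplus(\mathfrak l\cap\mathfrak s)$. Choose a symplectic basis $\mathsf a_i,\mathsf b_i$ of the zero modes from $\mathfrak s$, with the $\mathsf a_i$ spanning $\mathfrak l\cap\mathfrak s$ and $[\mathsf a_i,\mathsf b_k]=\delta_{ik}$.

On the space $\mathcal O(\mathbb C^n)$ of entire functions, let $\mathsf a_i=\partial/\partial y_i$ and $\mathsf b_i=y_i$. Let $H_n$ act by translations and multiplication by exponentials. This is an object of $\operatorname{Rep}H_n$, with functionals spanned by evaluations of derivatives at points. It contains the subrepresentation
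$$W_{\mathfrak l}=\bigoplus_{c\in\mathbb C^n}\mathbb C[y]\,e^{c\cdot y}.$$

Let $W\in\operatorname{Rep}H_n$ have locally finite $\mathsf a_i$. It is the direct sum of their joint generalized eigenspaces $W^c$, and $W^c=\mathsf e(c\cdot\mathsf b)W^0$. By the Stone–von Neumann lemma, $W^0=\mathbb C[\mathsf b]\otimes W_{\rm vac}$, where $W_{\rm vac}=\bigcap_i\ker\mathsf a_i$. So
$$f(y)e^{c\cdot y}\otimes w\longmapsto\mathsf e(c\cdot\mathsf b)f(\mathsf b)w$$
is a bijection $W_{\mathfrak l}\otimes W_{\rm vac}\to W$. It commutes with the zero modes and with $\mathsf e(c\cdot\mathsf b)$. By (6.2), it also commutes with $\mathsf e(c\cdot\mathsf a)$.

Applying this to subrepresentations of $W_{\mathfrak l}$ shows that $W_{\mathfrak l}$ is irreducible. By Theorem A, the $\mathfrak l$-finite twisted modules are the direct sums of the irreducible modules
$$F\otimes T_\chi\otimes W_{\mathfrak l}\qquad(\chi\in\mathcal X)$$
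and their parity shifts.

**(2)** If $n=0$, then $\mathfrak l=\mathfrak h_0=\mathfrak t$, so every module is $\mathfrak l$-finite. Moreover,
$$Z_\lambda(\zeta)=U_\lambda\,z^{\lambda(0)+|\pi_0\lambda|^2/2},\tag{7.1}$$
with $\lambda(0)$ semisimple. Formula (5.7) then shows that all fields are polynomial in $\log z$.

**(3)** Let $n>0$. A zero mode with a nonzero $\mathsf b$-component raises polynomial degree, so it is not locally finite on $W_{\mathfrak l}$. Hence distinct polarizations give non-isomorphic irreducible modules. There are uncountably many polarizations.

The function $f=(e^{y_1}-1)/y_1$ is entire and does not lie in $W_{\mathfrak l}$, but $y_1f$ does. An equivariant projection $\mathcal O(\mathbb C^n)\to W_{\mathfrak l}$ would fix $y_1f$, and hence $f$. So no such projection exists, and the category is not semisimple.

Finally, suppose a module has fields polynomial in $\log z$, and let $0\ne v\in\Omega$. By (4.5), the vectors $yv$, for $y\in G^0$ near $1$, lie in a finite-dimensional subspace. That subspace is cut out by functionals in $\Omega'$, so by the identity theorem it contains $G^0v$. Take determinants on the span of $G^0v$ in
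$$\mathsf e(h)\mathsf e(k)\mathsf e(h)^{-1}\mathsf e(k)^{-1}=e^{(Nh|k)}.$$
This forces $(Nh|k)=0$ for all $h,k\in\mathfrak h_0$, contradicting $n>0$. ∎

## 8. Examples

All counts below are up to parity shift.

**Finite order.** Here $N=0$. Formulas (5.1) and (7.1) reduce to those of [BK, Lemma 4.1], and Theorem B gives the count of [BK].

**A hyperbolic family.** If $1-\varphi$ is invertible on $\mathfrak h$, then $|D|\,|\Phi|=[\Lambda:Q]=|\det(1-\varphi)|$. Take $Q=\mathbb Z^2$ with $|(x,y)|^2=2(x^2+xy-y^2)$. Let $\varphi=A^k$ with $k\ge1$ and
$$A=\begin{pmatrix}1&1\\1&2\end{pmatrix}.$$
Then $A$ acts as $-1$ on $Q^*/Q\cong\mathbb Z/5$. In terms of Lucas and Fibonacci numbers, $|\det(1-A^k)|=\mathrm{Luc}_{2k}-2$. This equals $\mathrm{Luc}_k^2$ for odd $k$ and $5\,\mathrm{Fib}_k^2$ for even $k$.

So for odd $k$ there is one irreducible twisted module, with $\dim\Omega=\mathrm{Luc}_k$. For even $k$ there are five, each with $\dim\Omega=\mathrm{Fib}_k$.

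**The two lattices of [BS, §6].** Both isometries are unipotent, with $n=1$. The rank $4$ lattice is unimodular, so it has exactly one irreducible $\mathfrak l$-finite module for each polarization $\mathfrak l$. The rank $3$ lattice has $Q^*/Q\cong\mathbb Z/2$, so it has exactly two.
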